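\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{H_\infty}
\newcommand{\E}{\mathbf{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\nm}{\mathsf{nmExt}}
\newcommand{\Disp}{\mathsf{Disp}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Sig}{\mathsf{Sig}}
\newcommand{\Flag}{\mathsf{Flag}}
\newcommand{\Merge}{\mathsf{Merge}}
\newcommand{\Resp}{\mathsf{Resp}}
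\newcommand{\Chal}{\mathsf{Chal}}
\newcommand{\Msg}{\mathsf{Msg}}
\newcommand{\SubExt}{\mathsf{SubExt}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Two-Source Sub-Extractors and Zero-Error Dispersers\\ for Quasi-Logarithmic Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen obtained his Ramsey graphs from an explicit two-source sub-extractor for entropy $k=\polylog(n)$. It has inner-entropy $k^{\Omega(1)}$, outputs $k^{\Omega(1)}$ bits, and has error $2^{-k^{\Omega(1)}}$. Later work lowered the entropy to $O(\log n)$, but with one output bit and constant error.

We construct a sub-extractor for every entropy $k\ge \log n\cdot(\log\log n)^{O(1)}$, with inner-entropy $0.99k$, with $0.98k$ output bits, and with error $2^{-\Omega(k)}$. We also construct a zero-error disperser that outputs all but $\log n\cdot(\log\log n)^{O(1)}$ of the $k$ bits of entropy. In combinatorial terms, for every $q$ we explicitly color the edges of $K_{N,N}$ with $q$ colors so that all colors appear in every $K\times K$ subgraph, where $K=q\cdot(\log N)^{\poly(\log\log\log N)}$.
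\end{abstract}

\tableofcontents

\section{Introduction}

A graph is \emph{$K$-Ramsey} if it has neither a clique nor an independent set on $K$ vertices. Erd\H{o}s~\cite{Erd47} showed that a random graph on $N$ vertices is $O(\log N)$-Ramsey, and asked for an explicit example. We call a graph or an edge-coloring \emph{explicit} if each edge can be computed in time $\polylog(N)$. Improving on~\cite{BRSW12}, Cohen~\cite{Coh15} and, independently, Chattopadhyay and Zuckerman~\cite{CZ19} achieved $K=2^{(\log\log N)^{O(1)}}$. The best bound today is $K=(\log N)^{O(1)}$, due to Li~\cite{Li23}. All three results hold in the harder bipartite setting.

Cohen's construction does more than avoid monochromatic subgraphs. It uses many colors, and every large subgraph sees all of them.

\begin{definition}[Rainbow colorings]
A $q$-coloring of the edges of $K_{N,N}$ is \emph{$K$-rainbow} if every $K\times K$ subgraph contains all $q$ colors.
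\end{definition}

A random coloring is $O(q\log N)$-rainbow. The constructions that followed Cohen's approach this bound when there are very few colors. Our first result does so for every number of colors.

\begin{theorem}[Rainbow colorings]\label{thm:rainbow}
For every $q$ there is an explicit $K$-rainbow $q$-coloring of $K_{N,N}$ with $K=q\cdot(\log N)^{\poly(\log\log\log N)}$.
\end{theorem}

\subsection{Two-source dispersers, extractors, and sub-extractors}

An \emph{$(n,k)$-source} is a random variable $X$ on $\zo^n$ whose \emph{min-entropy} $\me(X)=\min_x\log(1/\Pr[X=x])$ is at least $k$. Two distributions are \emph{$\eps$-close} if their statistical distance is at most $\eps$. A \emph{deficiency $\delta$ subsource} of $X$ is obtained by conditioning $X$ on a set of probability at least $2^{-\delta}$.

\begin{definition}
Let $f\colon\zo^n\times\zo^n\to\zo^m$. In each item, the condition is required for all independent $(n,k)$-sources $X,Y$.
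\begin{itemize}
\item $f$ is a \emph{zero-error disperser} for entropy $k$ if $f(X,Y)$ has full support.
\item $f$ is an \emph{extractor} for entropy $k$ with error $\eps$ if $f(X,Y)$ is $\eps$-close to uniform.
\item $f$ is a \emph{sub-extractor}~\cite{Coh15} for outer-entropy $k$ and inner-entropy $k_{\rm in}$, with error $\eps$, if $X,Y$ have subsources $X',Y'$ of min-entropy at least $k_{\rm in}$ such that $f(X',Y')$ is $\eps$-close to uniform.
\end{itemize}
\end{definition}

The main theorem of~\cite{Coh15} gives an explicit sub-extractor with $k=\polylog(n)$, with $k_{\rm in},m=k^{\Omega(1)}$, and with $\eps=2^{-k^{\Omega(1)}}$. Our main theorem improves all four parameters at once.

\begin{theorem}[Two-source sub-extractors]\label{thm:main}
There is a constant $C$ such that the following holds for all large $n$ and all $0<\eps<1$. Let
\[
\Delta=\log n\cdot(\log\log n)^C+C\log(1/\eps).
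\]
For every $k$ with $\Delta\le k\le n$ there is an explicit sub-extractor for outer-entropy $k$ and inner-entropy $k-\Delta$, with error $\eps$ and $m=\lfloor0.99(k-\Delta)\rfloor$ output bits.
\end{theorem}

Taking $\eps=2^{-\Omega(k)}$ gives the parameters stated in the abstract. Cohen asked for inner-entropy $\Omega(k)$, or even $k-o(k)$, at polylogarithmic entropy. For polynomially small error this follows from the extractors of~\cite{CZ19,Li16}. Theorem~\ref{thm:main} gives inner-entropy $k-o(k)$ for every error $2^{-o(k)}$, and already at quasi-logarithmic entropy.

For dispersers we lose only an additive term in the output length. The next theorem is Theorem~\ref{thm:rainbow} restated with $N=2^n$, $K=2^k$ and $q\le2^m$.

\begin{theorem}[Two-source zero-error dispersers]\label{thm:disp}
There is a constant $C$ such that for all large $n$ and all $k\le n$ there is an explicit zero-error disperser for entropy $k$ with at least $k-\log n\cdot(\log\log n)^C$ output bits.
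\end{theorem}

\begin{table}[h]\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|l|}\hline
Construction & Object & Entropy $k$ & Output & Error\\\hline\hline
\cite{Coh15} & sub-extractor & $\polylog(n)$ & $k^{\Omega(1)}$ & $2^{-k^{\Omega(1)}}$\\\hline
\cite{Coh15} with \cite{GS12} & zero-error disperser & $\polylog(n)$ & $\Omega(k)$ & \\\hline
\cite{CZ19,Li16} & extractor & $\polylog(n)$ & $\Omega(k)$ & $n^{-\Omega(1)}$\\\hline
\cite{Li23} & extractor & $O(\log n)$ & $1$ & constant\\\hline
\cite{DG26} & extractor & $n^{1-\Omega(1)}$ & $2k-o(k)$ & $2^{-n^{\Omega(1)}}$\\\hline
\cite{Li26} & extractor & $\Omega(n)$ & $\Omega(k)$ & $2^{-\Omega(k)}$\\\hline\hline
This work & sub-extractor & $\widetilde O(\log n)$ & $0.98k$ & $2^{-\Omega(k)}$\\\hline
This work & zero-error disperser & $\widetilde O(\log n)$ & $k-\widetilde O(\log n)$ & \\\hline
\end{tabular}
\caption{Explicit constructions. Here $\widetilde O(\log n)=\log n\cdot(\log\log n)^{O(1)}$.}\label{tab}
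\end{table}

Table~\ref{tab} lists the closest earlier results. To our knowledge, even a zero-error disperser with $\log n$ output bits previously required entropy $\log^Cn$ for a large constant $C$. We do not improve Li's bound for two colors, and we do not reach entropy $O(\log n)$. A factor $(\log\log n)^{O(1)}$ remains.

\subsection{Organization of this paper}

Section~\ref{sec:overview} is an informal overview, and no proof depends on it. Section~\ref{sec:prelim} collects the results we cite, and Section~\ref{sec:cr} gives the form of the challenge-response mechanism that we use. Section~\ref{sec:signals} builds two tools from non-malleable extractors. Section~\ref{sec:sel} contains the recursive part of the construction and proves Theorem~\ref{thm:disp}. The sub-extractor is defined in Section~\ref{sec:constr} and analyzed in Section~\ref{sec:anal}. Section~\ref{sec:open} lists open problems.

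\section{Overview of the Construction and Analysis}\label{sec:overview}

We use the challenge-response mechanism of~\cite{BKSSW10,BRSW12}. Both \cite{BRSW12} and \cite{Coh15} use it to descend a tree over the coordinates of $x$, and they pay for a response at every level. With $\log n$ levels, this alone costs $\log^2n$ entropy. Instead, we scan a sequence of candidates from left to right and keep a \emph{champion}. A candidate replaces the champion only by responding to the champion's challenge. Once the prefix of $x$ is fixed, a single response installs the candidate of our choice. If its own challenge has enough entropy, it is unlikely to be replaced.

\paragraph{Signals.} A \emph{signal} is a Boolean function of $(x,y)$ that rarely fires on sources with enough entropy. Yet among $2^{\poly(\log\log n)}$ signals, any prescribed one is the only one to fire with noticeable probability. Suppose that we have this many functions, and that one of them is almost always equal to a target $z$ on a large rectangle. We call such a family a \emph{somewhere-selector}. Attach a signal to each function and output the function whose signal fires. This gives a zero-error disperser, however the other functions behave.

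\paragraph{Building a somewhere-selector.} From a prefix of $x$ we compute a short list of strings, one of which is a high-entropy function of $y$. We pass the list up the tree. It grows at each level, since we do not know which son holds the good string. When the right son has fresh entropy, we shorten the list using a disperser for smaller parameters. Some short window of levels has enough entropy to leave a single string, and that string supplies the challenge and the response. In the recursive call the two sources exchange roles, which keeps the entropy requirement from growing with the depth of the recursion.

\paragraph{From a disperser to a sub-extractor.} The disperser succeeds only with small probability. We therefore apply it to a prefix of $x$ and fix that prefix. The difficulty is to tell the algorithm which prefix was used. We let each new champion inherit a seed from the latest signal that fired at certain dyadic positions. For the step that matters, only $O(\log n)$ positions are possible, and we can keep all of them quiet except ours. The champion that inherits our seed is then replaced with probability only $2^{-\Omega(k)}$.

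\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are base $2$. Throughout, $n$ is a sufficiently large power of $2$ and $L=\lceil\log\log n\rceil$. Implied constants are absolute. We identify a set with the uniform distribution on it, so a subset has \emph{deficiency} $\delta$ if its density is at least $2^{-\delta}$. The \emph{gap} of a random variable $V$ on $\zo^m$ is $m-\me(V)$. Taking a substring does not increase the gap. We write $x_{\le c}$ for the length $c$ prefix of $x$. Inputs that are too short are padded with zeros, and seeds that are too long are truncated.

\subsection{Seeded extractors and dispersers}

We use four published constructions. All are computable in polynomial time.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
There is an integer $C_0$ such that for all $N,m$ and $\eps\le1/2$ there is a function $\Ext\colon\zo^N\times\zo^{\lceil C_0\log(N/\eps)\rceil}\to\zo^m$ with the following property. If $\me(X)\ge k:=1.01m+C_0\log(1/\eps)$, then all but an $\eps$ fraction of the seeds $s$ are \emph{good for $X$}, meaning that $\Ext(X,s)$ is $\eps$-close to uniform.
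\end{theorem}

We denote every instance by $\Ext$, and specify its output length and error. As usual, $\Ext$ is a \emph{sampler}: for a set $B\subseteq\zo^m$ of density $\beta$, at most $2^k$ strings $x$ satisfy $\Pr_s[\Ext(x,s)\in B]>\beta+2\eps$.

\begin{theorem}[\cite{Li23}]\label{thm:nm}
For all $N,t,m,\eps$ there is a function $\nm\colon\zo^N\times\zo^{d}\to\zo^m$, with $d=\poly(t)\log(N/\eps)$, that is $t$-non-malleable for min-entropy $\poly(t)(m+\log(d/\eps))$. That is, let $Y$ have this min-entropy, let $S$ be an independent uniform seed, and let $g_1,\dots,g_t$ be maps on seeds with no fixed points. Then
\[
\big(\nm(Y,S),\,(\nm(Y,g_i(S)))_{i\le t},\,S\big)\ \text{ is $\eps$-close to }\ \big(U_m,\,(\nm(Y,g_i(S)))_{i\le t},\,S\big),
\]
where $U_m$ is uniform and independent of the rest.
\end{theorem}

\begin{theorem}[\cite{Zuc07}]\label{thm:zuc}
For every $D=2^\nu$ and $D^{-1}\le\beta\le1/2$ there are $O(\nu/\log(1/\beta))$ maps $\Gamma_q\colon[D]\to\zo^{\Omega(\nu)}$ such that $\bigcup_q\Gamma_q(A)$ has density at least $\beta$ whenever $|A|\ge D^{1/3}$.
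\end{theorem}

\begin{theorem}[\cite{TUZ07}]\label{thm:tuz}
For every $k\le n$ there is $\Disp\colon\zo^n\times\zo^{O(\log n)}\to\zo^m$, with $m\ge k-O(\log n)$, such that $\{\Disp(x,s):x\in X,\ s\text{ a seed}\}$ has density at least $0.9$ whenever $|X|\ge2^k$.
\end{theorem}

\subsection{Subsources and tree-structured sets}

\begin{fact}\label{fact:trim}
Let $f(Y)$ be $\eps$-close to uniform, and let $Y'\subseteq Y$ have deficiency $\delta$, where $2^{-\delta}\ge4\eps$. Then $Y'$ has a deficiency $1$ subset on which $f$ has gap at most $\delta+2$.
\end{fact}
\begin{proof}
The values that $f(Y)$ takes with more than twice the uniform probability have total probability at most $2\eps$. Remove their preimages.
\end{proof}

A set $X\subseteq\zo^N$ is \emph{regular} for cuts $c_0\le\dots\le c_r=N$ if there are integers $e_0,\dots,e_r\ge0$ such that $X$ has $2^{e_0}$ prefixes of length $c_0$, and each prefix of length $c_{j-1}$ extends to exactly $2^{e_j}$ prefixes of length $c_j$. The next lemma is standard pigeonholing.

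\begin{lemma}\label{lem:reg}
Let $X\subseteq\zo^N$.
\begin{enumerate}
\item For any $r+1$ cuts, $X$ has a regular subset of deficiency $(r+1)\log(2\log|X|+2)$.
\item Suppose that $\tau>0$ and $|X|\ge2^{r\tau}$. Then there are $c_1\le\dots\le c_r$ in $[N]$ and a deficiency $r\log N$ subset $X'$ with the following property. Every $X''\subseteq X'$ that has deficiency $\delta$ in $X$ has between $2^{i\tau-\delta}$ and $2^{i\tau+1}$ prefixes of length $c_i$, for each $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Process the cuts from last to first. Classify the prefixes at the preceding cut by the rounded-down logarithm of their number of extensions to the current cut. Keep the class that contains the most elements of the set, and discard extensions until their number is a power of $2$.

(2) Let $c_i(x)$ be the first length at which the prefix of $x$ has probability at most $2^{-i\tau}$, and let $X'$ consist of the strings with the most common tuple $(c_i(x))_i$. The lower bound is immediate. For the upper bound, each length $c_i-1$ prefix of $X'$ has probability more than $2^{-i\tau}$ in $X$.
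\end{proof}

\section{The Challenge-Response Mechanism}\label{sec:cr}

The following lemma says that a challenge with enough entropy is rarely matched by a response computed with little communication. It is a form of the soundness argument of~\cite{BKSSW10,BRSW12}.

\begin{lemma}\label{lem:cr}
Let $X,Y$ be independent. Let $\Resp(x,y)\in\zo^\ell$ be determined by the transcript of a deterministic protocol in which the holder of $x$ sends $A$ bits and the holder of $y$ sends $B$ bits. Let $\Ext$ have output length $\ell$ and error $2^{-\gamma-B-2\ell}$. Let $V$ be a function of $Y$ with gap at most $\gamma$, and let $P$ be a function of $X$ with $\me(P)\ge A+3\ell+C_0(\gamma+B+2\ell)$. Then
\[
\Pr[\Ext(P,V)=\Resp(X,Y)]\le5\cdot2^{-\ell}.
\]
\end{lemma}
\begin{proof}
The transcripts partition the inputs into rectangles. Each $y$ meets at most $2^A$ of them. Hence the rectangles whose $X$-side has probability below $2^{-A-\ell}$ have total probability at most $2^{-\ell}$. The same holds for those whose $Y$-side has probability below $2^{-B-\ell}$.

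Condition on any other rectangle. Then $\Resp$ is constant, $P$ and $V$ are independent, $P$ has enough entropy for $\Ext$, and $V$ has gap at most $\gamma+B+\ell$. So $V$ is a good seed except with probability $2^{-\ell}$. For a good seed, a match has probability at most $2\cdot2^{-\ell}$.
\end{proof}

\section{Short Lists and Signals}\label{sec:signals}

Fix an integer $b_0=O(\log n)$ that is large enough to hold two seeds of Theorem~\ref{thm:tuz}, or a seed of Theorem~\ref{thm:guv} for $n$-bit inputs and error $1/4$. In this section and the next,
\[
x\in\zo^{2^a},\qquad y\in\zo^{2^b},\qquad 1\le a\le b\le b_0 .
\]
The entropy required of each source will be roughly the logarithm of the length of the \emph{other} one.

\subsection{Almost independent rows}

Assume that $a\ge L^{10}$, and set $d=2C_0a$, $t=2L^{11}$ and $\zeta=2^{-t^2a}$. An \emph{index} is an element of $\zo^d$, that is, a seed of an extractor for $x$ with error $2^{-a}$. Following~\cite{CZ19}, for an index $i$ and a name $\alpha\in\zo^{La}$ we define
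\[
\Row(x,y;\alpha,i)=\nm\big(y,\ \Ext(x,i)\circ\alpha\circ i\big)\in\zo^d ,
\]
where $\nm$ is $t$-non-malleable with error $\zeta^2$.

\begin{lemma}\label{lem:rows}
There is $\Lambda_0=L^{O(1)}$ such that if $\me(Y)\ge\Lambda_0a$, then all but $2^{\Lambda_0b}$ strings $x$ are \emph{typical for $Y$} in the following sense. There is a set $B_x$ of indices, of density at most $3\cdot2^{-a}$, such that for all $i\notin B_x$ and all $\alpha$, the string $\Row(x,Y;\alpha,i)$ is $\zeta$-close to being uniform and independent of any $t$ strings $\Row(x',Y;\alpha',i')$ with $(\alpha',i')\ne(\alpha,i)$.
\end{lemma}
\begin{proof}
The seed length of $\nm$ is $L^{O(1)}b$. Since $\log b\le a$, it needs entropy $L^{O(1)}a$. Call a seed \emph{unsafe} if its output is not $\zeta$-close to being uniform and independent of the outputs on some $t$ other seeds. Letting $g_1,\dots,g_t$ choose these other seeds shows that at most a $\zeta$ fraction of the seeds are unsafe. So the strings $s$ for which some $s\circ\alpha\circ i$ is unsafe have density at most $2^{La+d}\zeta\le2^{-a}$. Now use the sampler property of $\Ext$.
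\end{proof}

\subsection{Short lists}

We use Feige's lightest bin protocol~\cite{Fei99}, which Li~\cite{Li13} introduced to this setting. Let $H=\lceil a/L^7\rceil$. Put each index $i$ in one of $2^{d-H}$ bins, according to the first $d-H$ bits of $\Row(x,y;0,i)$. Let $\List(x,y)$ be the first lightest bin. It has at most $2^H$ indices.

\begin{lemma}\label{lem:list}
If $x$ is typical for $Y$ and $I$ contains at least half of the indices, then $\List(x,Y)$ meets $I$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $Z$ count the indices of $I\setminus B_x$ in a given bin, and let $\mu=2^{H-d}|I\setminus B_x|$. Then $\mu\ge2^{H/2}\ge t^4$. For independent uniform rows we have $\E(Z-\mu)^t\le t^t\mu^{t/2}$, since only terms in which every index is repeated contribute. Any $t$ of the actual rows are $t\zeta$-close to independent and uniform, which changes this moment by at most $2^{dt+1}t\zeta\le1$. Hence $\Pr[Z=0]\le2\mu^{-t/4}\le2^{1-Ht/8}\le2^{-d-1}$. By a union bound, with probability at least $1/2$ every bin meets $I$.
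\end{proof}

\subsection{Signals}

\begin{lemma}\label{lem:sig}
Let $r=2L^{10}$. There is an integer $\Lambda=L^{O(1)}$, with $\Lambda\ge\max(\Lambda_0,L^{12})$, such that for all $1\le a\le b\le b_0$ there are Boolean functions $\Sig_\alpha(x,y)$, computable in time $\poly(n)$, with the following property. The names $\alpha$ have $4\max(a,L^{10})$ bits.

Let $X_0,\dots,X_M$, with $M\le2^r$, be arbitrarily correlated sources of min-entropy at least $\Lambda b$ each. Let $Y$ be independent of them, with min-entropy at least $\Lambda a$. Let $\alpha_0,\dots,\alpha_M$ be distinct, and say that \emph{$i$ fires} if $\Sig_{\alpha_i}(X_i,Y)=1$. Then:
\begin{enumerate}
\item Each $i$ fires with probability at most $4^{-r}$.
\item With probability at least $2^{-L^{11}}$ over $(X_0,Y)$, both of the following hold: $0$ fires, and $\Pr[\text{some }i\ge1\text{ fires}\mid X_0,Y]\le1/2$.
\end{enumerate}
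\end{lemma}
\begin{proof}
By padding, at the cost of a factor $L^{10}$ in $\Lambda$, we may assume that $a\ge L^{10}$. We reduce the number of bad rows as in~\cite{BDT17}. By Theorem~\ref{thm:zuc}, after truncating the outputs, there are $D=2^{\Theta(a)}$ and $O(1)$ maps $\Gamma_q\colon[D]\to\zo^d$ with the following property. For every $B$ of density at most $3\cdot2^{-a}$, fewer than $D^{1/3}$ elements $j$ have all their images in $B$.

Let $\chi_{\alpha,j}(x,y)\in\{\pm1\}$ represent the parity, over all $q$, of the first bits of the strings $\Row(x,y;(\alpha,j,q),\Gamma_q(j))$. Define
\[
\Sig_\alpha(x,y)=1\quad\iff\quad\Big|D^{-1/2}\sum_{j\in[D]}\chi_{\alpha,j}(x,y)\Big|\ge4\sqrt r+1 .
\]
Let $G_i$ be this normalized sum for $(\alpha_i,X_i,Y)$, except that if $X_i$ is typical we omit those $j$ whose images all lie in $B_{X_i}$. The omission changes the sum by at most $1$.

Choose $\Lambda$ so that each $X_i$ is typical except with probability $\zeta$. Fix typical values for all of them. By Lemma~\ref{lem:rows}, any $5000r$ of the remaining signs are $t\zeta$-close to independent and uniform, since they involve $O(r)\le t$ rows. Consider a polynomial in the $G_i$ of degree at most $5000r$, whose coefficients have absolute sum at most $4^r$. Up to an error of $2^{O(ra)}\zeta\le8^{-r}$, we may therefore compute its expectation in an \emph{ideal model}. In this model, given the $X_i$, the $G_i$ are independent, and each is $D^{-1/2}$ times a sum of between $D/2$ and $D$ independent uniform signs.

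In the ideal model $\E G_i^{2h}\le(2h)^h$ for all $h$. So $W_i=(G_i^2/16r)^r$ has ideal mean at most $8^{-r}$. If $i$ fires then $W_i\ge1$, and this proves (1).

For (2), let $T=1200r$. Counting the terms in which every sign appears exactly twice gives $\E G_0^{2T}\ge T!\,4^{-T}\ge(T/12)^T$ in the ideal model. By H\"older's inequality, $\E G_0^{2T+2}\ge(\E G_0^{2T})^{1+1/T}\ge100r\,\E G_0^{2T}$. Put
\[
W=\sum_{i\ge1}W_i,\qquad P=G_0^{2T}\big(G_0^2(1-2W)-25r\big).
\]
As $\E W\le4^{-r}$, the ideal mean of $P$ is at least $25r\,\E G_0^{2T}\ge2$. So its true mean is at least $1$.

Let $\bar P=\E[P\mid X_0,Y]$. Since $G_0$ is determined by $(X_0,Y)$, we have $\bar P\le G_0^{2T+2}$. By Cauchy--Schwarz,
\[
\Pr[\bar P>0]\ge1/\E G_0^{4T+4}\ge2^{-O(r\log r)}\ge2^{-L^{11}}.
\]
If $\bar P>0$, then $|G_0|>5\sqrt r$ and $\E[W\mid X_0,Y]<1/2$. These give the two conclusions of (2).
\end{proof}

\section{Somewhere-Selectors and Zero-Error Dispersers}\label{sec:sel}

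Set
\[
\sigma=L^8\Lambda,\qquad k_1(a,b)=\sigma(b+L^{10}a),\qquad k_2(a)=\sigma L^6a,\qquad J=2^{L^{10}} .
\]

\begin{proposition}\label{prop:sel}
For all $1\le a\le b\le b_0$ there are functions $S_1,\dots,S_J$ with values in $\zo^a$, computable in time $\poly(n)$, such that the following holds. Let $|X|\ge2^{k_1(a,b)}$, $|Y|\ge2^{k_2(a)}$ and $z\in\zo^a$. Then there are $j$, $X'\subseteq X$ and $Y'\subseteq Y$ with
\[
|X'|\ge2^{\Lambda b},\qquad|Y'|\ge2^{\Lambda a},\qquad\Pr[S_j(X',Y')=z]\ge1-2^{-L^{12}}.
\]
\end{proposition}

Given such functions and $0\le c\le2^a$, define $\Flag_c(x,y)=S_j(x,y)$ if $j$ is the only element of $[J]$ with $\Sig_{(c,j)}(x,y)=1$. If there is no such $j$, let $\Flag_c(x,y)=\bot$.

\begin{corollary}\label{cor:flag}
If $|X|\ge2^{k_1(a,b)}$ and $|Y|\ge2^{k_2(a)}$, then $\Flag_0$ takes every value $z\in\zo^a$ on $X\times Y$.
\end{corollary}
\begin{proof}
Take $j,X',Y'$ from the proposition. Apply Lemma~\ref{lem:sig}(2) to the $J$ names $(0,j')$, with $\alpha_0=(0,j)$ and with every $X_i$ equal to the same sample from $X'$. The conditional probability in that lemma is now $0$ or $1$. So only $j$ fires with probability at least $2^{-L^{11}}>2^{-L^{12}}$.
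\end{proof}

We prove Proposition~\ref{prop:sel} by induction on $a$. If $a\le L^{10}$, take all the constant functions. From now on $a>L^{10}$, and Corollary~\ref{cor:flag} is available for all pairs $(a',a)$ with $a'\le a/2$.

\subsection{The construction}

Let $d$ and $H=\lceil a/L^7\rceil$ be as in Section~\ref{sec:signals}. For a large integer constant $C_1$, set
\[
\lambda=3L,\quad R=H+\lambda(H+1)=O(a/L^6),\quad\ell_1=\sigma La,\quad\ell_2=L\ell_1,\quad\theta=2\Lambda b+C_1\ell_2 .
\]
The \emph{nodes} are the dyadic intervals of $[2^a]$, arranged in a binary tree. The left and right sons of $u$ are $u_0$ and $u_1$. We write $x_u$ for the restriction of $x$ to $u$, and $x_{\le u}$ for the prefix of $x$ that ends where $u$ ends.

\paragraph{Entries.} For a node $u$ and an index $i$, let
\[
v=\Ext\big(y,\Ext(x_{\le u},i)\big)\in\zo^{\sigma L^5a}.
\]
The inner extractor has error $2^{-a}$. The outer one has error $2^{-\ell_2}$, so its seed has $O(b+\ell_2)$ bits. The triple $\xi=(u,i,v)$ is an \emph{entry}, and we write it using $2^{2L}$ bits. Lists of entries are padded with the entry of the first leaf and the index $0$.

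\paragraph{Passing lists up the tree.} Let $\cL$ be a list of $2^\rho$ entries, let $1\le f\le\rho\le R$, and let $x'$ be a block of $x$. Cut $\cL$ into consecutive groups of $2^f$ entries. From each group $w$, keep the entry whose position is given by the first $f$ bits of $\Flag_0(w,x')$, reading $\bot$ as $0$. Here $\Flag_0$ has parameters $(f+2L,a)$. The resulting list of $2^{\rho-f}$ entries is $\Merge_f(\cL,x')$.

For each node $u$ and each $0\le\rho\le R$ we define a list $\cL_\rho(u)$ of $2^\rho$ entries. For $\rho<\lambda$ it consists of padding. Otherwise it is the padded concatenation, in a fixed order, of the following lists of length $2^{\rho-\lambda}$. There are at most $R+3\le2^\lambda$ of them, and the last two items are omitted if $u$ is a leaf.
\begin{itemize}
\item If $\rho-\lambda=H$, the padded list of the entries of $u$ with indices in $\List(x_{\le u},y)$.
\item $\cL_{\rho-\lambda}(u_0)$ and $\cL_{\rho-\lambda}(u_1)$.
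\item $\Merge_f(\cL_{\rho-\lambda+f}(u_0),x_{u_1})$, for each $f\ge1$ with $\rho-\lambda+f\le R$.
\end{itemize}

\paragraph{Scans.} Fix $\ell\in\{\ell_1,\ell_2\}$. For an entry $\xi$ with string $v=v_1\circ v_2\circ v_3$, and a node $p$, define
\begin{align*}
\Resp(\xi,p)\circ\Msg(\xi,p)&=\Ext(x_{\le p},v_1)\in\zo^{\ell}\times\zo^d&&\text{(error $2^{-4\ell}$)},\\
\Chal(\xi,p)&=\Ext(x_{\le p},v_2)\in\zo^\ell&&\text{(error $2^{-|v_1|-5\ell}$)}.
\end{align*}
Here $v_1$ and $v_2$ have the required seed lengths, which are $O(\ell)$.

A \emph{scan} is given by $\ell$, a depth $h<a$, and a rule that assigns to each node $u$ of depth $h$ a \emph{candidate} $(\xi,p)$. The candidate must be determined by $(x_{\le u},y)$, and $p$ must end no later than $u$. The scan starts with a champion whose challenge and message are zero. It goes over the nodes of depth $h$ from left to right. A candidate becomes the champion if its response equals the challenge of the current champion. The output is the message of the last champion.

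We use two kinds of scans.
\begin{itemize}
\item A \emph{first scan} has $\ell=\ell_1$ and is specified by depths $h\le h'$ and by $1\le\rho\le R$. The entry $\xi$ of $u$ is the single entry of $\Merge_\rho(\cL_\rho(u_0),x_{u_1})$. The node $p$ is the depth $h'$ ancestor of the node of $\xi$, or that node itself if its depth is at most $h'$.
\item A \emph{second scan} has $\ell=\ell_2$ and is specified by $h$ and a first scan $F$. The entry of $u$ has node $u_0$ and index $F(x_{\le u_0},y)$, and $p=u$.
\end{itemize}
There are $a^{O(1)}\le J$ scans. The functions $S_j$ are their outputs, truncated to $a$ bits and repeated as needed.

One evaluation takes $\poly(n)$ time, plus $2^{O(a)}$ recursive calls whose first parameter is at most $R+2L\le a/2$. The total number of calls is $2^{O(a+a/2+\cdots)}=\poly(n)$.

\subsection{Analysis}

Fix $Y$ of size $2^{k_2(a)}$. Call an index $i$ \emph{useful} for a string $x$ if $\Ext(x,i)$ is a good seed for $Y$ in the outer extractor. Call $x$ \emph{usable} if it is typical for $Y$ and at least half of the indices are useful for it. By Lemma~\ref{lem:rows} and the sampler property, fewer than $2^\theta$ strings are not usable.

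\begin{claim}[Installing a champion]\label{cl:install}
Consider a scan with parameter $\ell$, a node $u$ of its depth, a descendant $u'$ of $u$, an index $i$, and a node $p$ on the path from $u'$ to $u$. Let $\xi=(u',i,v)$. Suppose that $x_{\le u'}$ is constant on $X_1$, that $\me((X_1)_{\le p})\ge\theta$, and that $v$ has gap at most $\ell$ on $Y_1$.

Then for every $z\in\zo^d$ there are $X_2\subseteq X_1$ of deficiency $2\ell$, defined by a condition on $x_{\le p}$, and $Y_2\subseteq Y_1$ of deficiency $O(\ell)$, such that on $X_2\times Y_2$
\[
\Pr[\text{the candidate of $u$ is $(\xi,p)$, and the output is not $z$}]\le2^{-\ell/2}.
\]
\end{claim}
\begin{proof}
The part of $x$ before $u$ is constant, so the challenge that $u$ faces is a function of $y$. Fix it to its most likely value $z'$. Now $v$ has gap at most $2\ell$. So $v_1$ fails to be good for $(X_1)_{\le p}$ with probability at most $2^{-2\ell}$, and some good value of $v_1$ has probability at least $2^{-|v_1|-1}$. Fixing this value gives $Y_2$, on which $v_2$ has gap at most $3\ell$.

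Let $X_2$ be the subset of $X_1$ on which $\Ext(x_{\le p},v_1)=z'\circ z$. Its density is at least $2^{-\ell-d}-2^{-4\ell}\ge2^{-2\ell}$. If $(\xi,p)$ is the candidate of $u$, then it becomes the champion, and its message is $z$.

Every response in the scan is one of $2^{O(a)}$ functions of $(x,y)$, specified by two nodes and an index. Each is computed by a protocol in which the holder of $x$ sends $O(b+\ell_2)$ bits and the holder of $y$ sends $|v_1|$ bits. We have $\me((X_2)_{\le p})\ge\theta-2\ell$, so Lemma~\ref{lem:cr} applies with $\gamma=3\ell$. Hence some response equals $\Chal(\xi,p)$ with probability at most $2^{O(a)-\ell}\le2^{-\ell/2}$.
\end{proof}

Let $u^0,\dots,u^a$ be a path from a leaf to the root. We say that $X$ has \emph{profile} $(e_0,\dots,e_a)$ on this path if it is regular, with these exponents, for the cuts at the ends of the $u^j$. If $j\ge1$ and $e_j>0$, then $u^{j-1}$ is the left son of $u^j$. We now apply the two parts of Lemma~\ref{lem:reg}, the second with $r=1$. Their total deficiency is $O(aL)\le\theta$, so for every $\tau>0$:
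\begin{equation}\label{eq:profile}
\parbox{0.85\textwidth}{every $X$ with $2^\tau\le|X|\le2^{k_1(a,b)}$ has a subset with a profile that satisfies $e_0\ge\tau-\theta$ and $\sum_{j\ge1}e_j\ge\log|X|-\tau-2\theta$.}
\end{equation}
Put $\kappa=4L^7\theta$, and note that $k_1(a,b)\ge5\kappa$.

\begin{claim}\label{cl:first}
Let $X$ have a profile with $e_0\ge\theta$ and $\sum_{j\ge1}e_j\ge3L^7\theta$, and let $z\in\zo^d$. Then there are a first scan $F$, a level $j_2$, a set $X'$ consisting of all extensions in $X$ of one prefix $x_{\le u^{j_2}}$, and $Y'\subseteq Y$ of deficiency $O(\ell_1)$, such that
\[
\Pr[F(X',Y')=z]\ge1-2^{-\ell_1/4}.
\]
Moreover, if $e_j<\theta$ for all $j\ge1$, then $e_1+\dots+e_{j_2}\le\kappa$.
\end{claim}
\begin{proof}
\emph{Choosing the levels.} We choose levels $j_0<j_1\le j_2$ and integers $f_j\ge0$ for $j_0<j\le j_2$. The entry is created at level $j_0$, and at level $j$ its list is shortened by a factor $2^{f_j}$. Accordingly, put $\rho_{j_0}=H+\lambda$ and $\rho_j=\rho_{j-1}-f_j+\lambda$.

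If $e_j\ge\theta$ for some $j\ge1$, let $j_0=j-1$, $j_1=j_2=j$ and $f_{j}=\rho_{j_0}$.

Otherwise, split the levels $1,\dots,a$ into at most $L^7$ windows of at most $H$ consecutive levels. Take the first window whose exponents sum to at least $3\theta$, and let $j_0$ be the level just below it. Let $j_1$ and $j^*$ be the first levels at which the running sum in this window reaches $\theta$ and $3\theta$, respectively. Then $e_1+\dots+e_{j^*}\le\kappa$ and $\sum_{j_1<j\le j^*}e_j\ge\theta$. Let $f_j=0$ for $j\le j_1$, and $f_j=\max(0,\lfloor e_j/(\sigma L^6)\rfloor-2L)$ for $j>j_1$. Then
\[
\sum_{j\le j^*}f_j\ge\theta/(\sigma L^6)-(2L+1)H\ge a/L^4-R>R .
\]
So there is a first level $j_2\le j^*$ with $f_{j_2}\ge\rho_{j_2-1}$. Decrease $f_{j_2}$ to $\rho_{j_2-1}$.

In both cases $j_2-j_0\le H$, $\sum_{j\le j_2}f_j\le R$, and $\lambda\le\rho_j\le R$ for $j_0\le j<j_2$. Let $u'=u^{j_0}$, $p=u^{j_1}$ and $u=u^{j_2}$. Let $F$ be the first scan specified by the depths of $u$ and $p$ and by $\rho=\rho_{j_2-1}$.

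\emph{Choosing the entry.} Since $e_0\ge\theta$, some prefix $x_{\le u'}$ is usable. Let $X_1$ be the set of its extensions. By Lemma~\ref{lem:list}, on a deficiency $d+H+1$ subset of $Y$, a fixed useful index $i$ appears at a fixed position of $\List(x_{\le u'},y)$. Let $\xi=(u',i,v)$. By Fact~\ref{fact:trim}, $v$ has gap at most $\ell_1$ on a further deficiency $1$ subset $Y_1$. Claim~\ref{cl:install} now gives $X_2$ and $Y_2$. On $Y_2$ we have $\me(v)\ge\sigma L^5a-O(\ell_1)$.

\emph{Following the entry.} The entry $\xi$ has a fixed position in $\cL_{\rho_{j_0}}(u')$. If all the intended merges select it, then it has a fixed position in each $\cL_{\rho_j}(u^j)$ with $j<j_2$, and $(\xi,p)$ is the candidate of $u$. Let $q_j$ be the probability, on $X_2\times Y_2$, that all the intended merges up to level $j$ select $\xi$. Then $q_{j_0}=1$, and $q_j=q_{j-1}$ if $f_j=0$.

Suppose that $f_j>0$. Put $k_1'=k_1(f_j+2L,a)=O(\sigma L^4a)$ and $k_{2,j}=k_2(f_j+2L)$. Fix $x_{\le u^{j-1}}$. The block of the right son of $u^j$ is then uniform on a set of size at least $2^{k_{2,j}}$. For $j>j_1$ this follows from regularity and the choice of $f_j$. For $j=j_1=j_2$ the set has size at least $2^{\theta-2\ell_1}$.

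Call a group $w$ \emph{exceptional} if fewer than a $2^{-k_{2,j}-1}$ fraction of these blocks select the position that $\xi$ should occupy. There are fewer than $2^{k_1'+1}$ exceptional groups. Indeed, a random set of $2^{k_{2,j}}$ blocks entirely misses that position for at least half of the exceptional groups in expectation, so a larger number would contradict Corollary~\ref{cor:flag}.

The group that should contain $\xi$ is a function of $y$, and when it does contain $\xi$ in that position it determines $v$. Therefore it contains $\xi$ there and is exceptional with probability at most $2^{k_1'+1-\me(v)}\le2^{-\ell_1}$. It follows that
\[
q_j\ge(q_{j-1}-2^{-\ell_1})\,2^{-k_{2,j}-1}.
\]
Since $\sum_j(k_{2,j}+2)=O(\sigma L^6R)=O(\sigma a)\le\ell_1/8$, induction gives $q_{j_2}\ge q:=2^{-\ell_1/8}$.

\emph{Fixing the prefix.} The event that all the merges select $\xi$ is determined by $(x_{\le u},y)$. Split it into rectangles according to $x_{\le u}$. The rectangles whose $Y$-side has density at least $q/2$ in $Y_2$ have total probability at least $q/2$. By Claim~\ref{cl:install}, on one of them $F\ne z$ with probability at most $2^{-\ell_1/2}\cdot2/q\le2^{-\ell_1/4}$.
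\end{proof}

Applying \eqref{eq:profile} with $\tau=2\theta$, then Claim~\ref{cl:first}, and then averaging over $x$, we obtain the following.
\begin{equation}\label{eq:first}
\parbox{0.85\textwidth}{For every $z\in\zo^d$, every set of $2^\kappa$ strings contains an $x$ such that some first scan $F$ has $F(x,y)=z$ on a deficiency $O(\ell_1)$ subset of $Y$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sel}]
Pad $z$ to $d$ bits and assume that $|X|=2^{k_1(a,b)}$. By \eqref{eq:profile} with $\tau=2\kappa$, pass to a subset with $e_0\ge2\kappa-\theta$ and $\sum_{j\ge1}e_j\ge2\kappa$.

If $e_j<\theta$ for all $j\ge1$, then the set $X'$ of Claim~\ref{cl:first} has size at least $2^\kappa\ge2^{\Lambda b}$. We take the rectangle given by that claim.

Otherwise, let $u=u^j$ with $j\ge1$ and $e_j\ge\theta$. At least half of the prefixes $x_{\le u_0}$ are usable. So some index $i$ is useful for a quarter of them, and in particular for $2^\kappa$ of them. Apply \eqref{eq:first} to these prefixes with target $i$. We get a prefix, a first scan $F$, and a deficiency $O(\ell_1)$ subset of $Y$ on which $F(x_{\le u_0},y)=i$. By Fact~\ref{fact:trim}, the string of the entry $\xi=(u_0,i,v)$ has gap $O(\ell_1)\le\ell_2$ on a further deficiency $1$ subset $Y_1$.

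Let $X_1$ be the set of extensions of this prefix. In the second scan specified by $F$ and the depth of $u$, the candidate of $u$ is $(\xi,u)$ on all of $X_1\times Y_1$. Claim~\ref{cl:install} gives a rectangle with $|X_2|\ge2^{\theta-2\ell_2}\ge2^{\Lambda b}$ on which the output is $z$ except with probability $2^{-\ell_2/2}$.

In both cases the $Y$-side has size at least $2^{k_2(a)-O(\ell_2)}\ge2^{\Lambda a}$, and the error is at most $2^{-\ell_1/4}\le2^{-L^{12}}$.
\end{proof}

\subsection{The zero-error disperser}

From now on $a=b=b_0$, and
\[
k_0=k_1(b_0,b_0)=\log n\cdot L^{O(1)},\qquad\text{so that }k_0\ge k_2(b_0).
\]
We lengthen the output by the method of Gabizon and Shaltiel~\cite{GS12}.

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
Take $\Disp$ from Theorem~\ref{thm:tuz} for entropy $k'=\lfloor k\rfloor-k_0-b_0-1$. On input $(x,y)$, read $\Flag_0(x,y)$ as two seeds $s,s'$, treating $\bot$ as $0$. Output $\Disp(x,s)\oplus\Disp(y,s')$.

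The support of $X$ contains $2^{k_0+b_0+1}$ disjoint sets of size $2^{k'}$. By Markov's inequality, at least $0.8$ of the output strings are hit by at least half of these sets. Each such string has, for some single seed, at least $2^{k_0}$ preimages in the support of $X$. The same holds for $Y$. So every $z$ can be written as $z_1\oplus z_2$, where $\Disp(\cdot,s)=z_1$ on $2^{k_0}$ points of $X$ and $\Disp(\cdot,s')=z_2$ on $2^{k_0}$ points of $Y$. By Corollary~\ref{cor:flag}, $\Flag_0$ outputs $(s,s')$ on some pair of these points.
\end{proof}

\section{The Two-Source Sub-Extractor}\label{sec:constr}

Let $x,y\in\zo^n$ and $\ell=100(k_0+\lceil\log(1/\eps)\rceil)$. For $s\in\zo^{b_0}$ write $x[s]=\Ext(x,s)$ and $y[s]=\Ext(y,s)$. This extractor has error $1/4$ and output length $C_4\ell$. The constants $C_2\ll C_3\ll C_4$ below are chosen in this order.

A \emph{rounding up} of an integer $c$ is a number $2^i\lceil c/2^i\rceil$, and a \emph{rounding down} is a number $2^i\lfloor c/2^i\rfloor$, where $i\ge0$. The \emph{pivot} of an interval of positive integers is its element that is divisible by the largest power of $2$. It is the only multiple of that power in the interval.

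\subsubsection*{Step 1 -- Compute the flags and the responses}

For $c\in[n]$, let $F_c=\Flag_c(x_{\le c},y)$. The \emph{responses at time $w\in[n]$} are the $\poly(n)$ strings
\[
\Ext(x_{\le w},s)\oplus\Ext(y,s')\in\zo^{2\ell},
\]
where $\Ext$ has error $1/n$ and $s,s'$ range over all its seeds. We say that $w$ \emph{answers} each of these strings.

\subsubsection*{Step 2 -- Follow the champions}

We \emph{visit} an increasing sequence of times. Each visited time has a challenge and two labels. The first is time $0$, whose challenge and labels are zero. From a visited time $w$ we move to the least $w'>w$ that answers the challenge of $w$. If there is none, we stop. Define
\begin{align*}
A_1&=\{\text{roundings up of $w+1$ that are at most $w'$}\},\\
A_2&=\{\text{positive roundings down of the pivot of $(w,w']$}\}.
\end{align*}
For $i=1,2$, the label $s_i$ of $w'$ is $F_c$ for the largest $c\in A_i$ with $F_c\ne\bot$. If there is no such $c$, it is zero. The challenge of $w'$ is
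\[
\Ext(x_{\le w'},y[s_1])\circ\Ext(x_{\le w'},y[s_2]),
\]
where $\Ext$ has output length $\ell$ and error $2^{-15\ell}$. Note that the visits up to any time $c$, with their labels and challenges, are determined by $(x_{\le c},y)$.

\subsubsection*{Step 3 -- Determine the output}

Let $s_1,s_2$ be the labels of the last visited time. Output
\[
\SubExt(x,y)=\Ext(x,y[s_1])\oplus\Ext(y,x[s_2]),
\]
where $\Ext$ has output length $m$ and error $2^{-(C_3+2)\ell}$. Since $\ell=O(n)$, all three steps take time $\poly(n)$.

\section{Analysis of the Construction}\label{sec:anal}

Most of the work goes into the following proposition.

\begin{proposition}\label{prop:lock}
Let $X,Y$ be sets of size at least $2^{2C_4\ell}$. There are deficiency $C_3\ell$ subsets $X',Y'$ and seeds $s_1,s_2$ such that:
\begin{enumerate}
\item On $X'\times Y'$, the labels of the last visited time are $(s_1,s_2)$ except with probability $2^{-\ell/2}$.
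\item For some $s^*\in\{s_1,s_2\}$, both $X'[s^*]$ and $Y'[s^*]$ have gap at most $C_3\ell$.
\end{enumerate}
\end{proposition}

Choose a seed $s^*$ that is good for both $X$ and $Y$. By Fact~\ref{fact:trim}, at the cost of deficiency $1$, we may assume that $X[s^*]$ and $Y[s^*]$ have gap at most $2$.

Let $\tau=C_2\ell$. Apply Lemma~\ref{lem:reg}(2) to $X$, with parameter $2\tau$, to get cuts $c_1,\dots,c_{10}$. Let $c^*$ be the pivot of $[c_1,c_8]$. Pass to a subset that is regular for the cuts $c_1,\dots,c_{10},c^*,n$, and call it $X$ again. This costs deficiency $O(\log n)$. So $X$ has at least $2^\tau$ prefixes of length $c_1$, and each prefix of length $c_i$ has at least $2^\tau$ extensions of length $c_{i+1}$. There are at most $2^{20\tau+1}$ prefixes of length $c_{10}$.

There are two cases. In the \emph{late case} $c^*\ge c_3$, and we put $\mu=c^*$. In the \emph{early case} $c^*<c_3$, and we put $\mu=c_6$. Our aim is that the first visited time $w'\ge\mu$ receives the label $s^*$.

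Let $\mathcal C$ be the set of roundings of $\mu$, up or down, that lie in $(c^*,c_{10}]$. It has $O(\log n)$ elements. Call $c$ \emph{quiet} if $\Sig_{(c,j)}(x_{\le c},y)=0$ for all $j\in[J]$, and let $\cQ$ be the event that every $c\in\mathcal C$ is quiet.

\begin{definition}
Let $c$ be one of the cuts. A \emph{stage at $c$} consists of $X'\subseteq X$, $Y'\subseteq Y$, and an event $E\subseteq X'\times Y'$, such that:
\begin{itemize}
\item $X'$ is defined by a condition on $x_{\le c}$, and $\me(X'_{\le c})\ge\tau/2$.
\item $E$ is determined by $(x_{\le c},y)$.
\item On $X'\times Y'$ we have $\Pr[E]=\Omega(4^{-k_0})$ and $\Pr[\cQ\mid E]=\Omega(1)$.
\end{itemize}
\end{definition}

A stage at $c$ is also a stage at every later cut. We will construct at most three stages, so the implied constants stay absolute. Every subset of $Y$ in the next three claims has deficiency at most $10\ell$ in our applications, and hence size at least $2^\tau$.

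\subsection{Analysis of Step 1}

\begin{claim}[Raising a flag]\label{cl:flag}
Let $X'\subseteq X$ be defined by a condition on $x_{\le c^*}$, with $\me(X'_{\le c^*})\ge\tau$, and let $|Y'|\ge2^\tau$. Then there is a stage $(X',Y',E)$ at $c^*$ such that $F_{c^*}=s^*$ on $E$.
\end{claim}
\begin{proof}
Let $E$ consist of the pairs $(x_{\le c^*},y)$ for which $F_{c^*}=s^*$ and $\Pr[\cQ\mid x_{\le c^*},y]\ge1/2$. We show that $E$ meets every product of $2^{k_0}$ prefixes and $2^{k_0}$ elements of $Y'$. Averaging over random such products then gives $\Pr[E]\ge4^{-k_0}$.

Inside such a product, Proposition~\ref{prop:sel} gives $j$ and a rectangle $U\times V$ on which $S_j=s^*$ except with probability $2^{-L^{12}}$. Let $x$ be a uniform element of $X'$ whose prefix is in $U$. Apply Lemma~\ref{lem:sig}(2) with $\alpha_0=(c^*,j)$ and $X_0=x_{\le c^*}$. The other names are the remaining pairs $(c,j')$ with $c\in\mathcal C\cup\{c^*\}$, each with source $x_{\le c}$. There are at most $2^r$ of them.

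Since $2^{-L^{11}}>2^{-L^{12}}$, some pair in $U\times V$ satisfies both the conclusion of that lemma and $S_j=s^*$. The signals at $c^*$ are determined by this pair, so only $(c^*,j)$ fires there. The pair is therefore in $E$.
\end{proof}

\begin{claim}[Answering a fixed challenge]\label{cl:answer}
Let $c\le c'<c''$ be cuts such that each prefix of length $c'$ has at least $2^\tau$ extensions of length $c''$. Let $X_1$ consist of all extensions of one prefix of length $c$, let $|Y_1|\ge2^\tau$, and let $z\in\zo^{2\ell}$. Let $E'$ be an event determined by $(x_{\le c'},y)$, with probability $q=\Omega(1)$ on $X_1\times Y_1$.

Then there are $X_2\subseteq X_1$, defined by a condition on $x_{\le c''}$, and $Y_2\subseteq Y_1$ of deficiency $2\ell+\log n$, with the following properties. On $X_2\times Y_2$, time $c''$ always answers $z$, and $\Pr[E']\ge q/2$. Moreover, $(X_2)_{\le c'}$ is uniform on at least a $q/2$ fraction of the length $c'$ prefixes of $X_1$.
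\end{claim}
\begin{proof}
Choose a seed $s'$ that is good for $Y_1$. For each length $c'$ prefix $u$, choose a seed $s_u$ that is good for its extensions of length $c''$. Call $(u,y)$ \emph{solvable} if one of these extensions is mapped by $\Ext(\cdot,s_u)$ to $z\oplus\Ext(y,s')$. All but a $1/n$ fraction of the values are attained, so for each $u$ the pair is solvable except with probability $2/n$ over $y$.

Partition $Y_1$ according to $\Ext(y,s')$, and discard the classes of density below $4^{-\ell}/n$. For some remaining class $Y_2$, the probability that $E'$ holds and the pair is solvable is at least $q-3/n\ge q/2$. On $Y_2$, solvability depends only on $u$. For each solvable $u$, choose one extension of length $c''$ that witnesses this. Let $X_2$ consist of all the elements of $X_1$ that begin with a chosen extension. By regularity, $(X_2)_{\le c'}$ is uniform on the solvable prefixes.
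\end{proof}

\subsection{Analysis of Step 2}

We need to force a visit in a given window. We also need the prefix at the visited time to keep its entropy, since the challenge is computed from it.

\begin{claim}[Forcing a visit]\label{cl:force}
Let $(X',Y',E)$ be a stage at $c$. Let $c<c'<c''$ be cuts such that each prefix has at least $2^\tau$ extensions from $c$ to $c'$, and also from $c'$ to $c''$. Then there are a stage $(X'',Y'',E')$ at $c''$ and a cut $\hat c\in\{c,c'\}$ such that:
\begin{itemize}
\item $X''\subseteq X'$, $E'\subseteq E$, and $Y''\subseteq Y'$ has deficiency $5\ell$.
\item $\me(X''_{\le\hat c})\ge\tau/2$.
\item On $E'$ there is a visited time that is at least $c$, and the first such time lies in $[\hat c,c'']$.
\end{itemize}
\end{claim}
\begin{proof}
Let $q=\Pr[\cQ\mid E]$, and let $\mathcal V$ be the event that some time in $[c,c']$ is visited. If $\Pr[\cQ\cap\mathcal V\mid E]\ge q/2$, keep $X'$ and $Y'$, and take $E'=E\cap\mathcal V$ and $\hat c=c$.

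Otherwise, let $E'$ be the event that $E$ holds, $\mathcal V$ fails, and all elements of $\mathcal C$ up to $c'$ are quiet. It is determined by $(x_{\le c'},y)$, and $\Pr[E'\mid E]\ge q/2$. Split $E$ into rectangles according to $x_{\le c}$ and the challenge $z$ of the last visited time before $c$. The rectangles whose $Y$-side has density below $4^{-\ell}q\Pr[E]/4$ have total probability at most $q\Pr[E]/4$. So $E'$ has probability at least $q/4$ on one of the others, say $X_1\times Y_1$.

Apply Claim~\ref{cl:answer} to get $X''$ and $Y''$, restrict $E'$ to $X''\times Y''$, and take $\hat c=c'$. The deficiency of $Y''$ in $Y'$ is at most $4\ell+2k_0+\log n+O(1)\le5\ell$. We have $\me(X''_{\le c'})\ge\tau-O(1)$ and $\Pr[E']=\Omega(1)$. On $E'$ no time in $[c,c']$ is visited and $c''$ answers $z$, so the next visit lies in $(c',c'']$.

Finally, every prefix of $X''$ longer than $c'$ has min-entropy at least $\tau/2\ge\Lambda b_0$. By Lemma~\ref{lem:sig}(1), the elements of $\mathcal C$ beyond $c'$ are all quiet except with probability $2^r4^{-r}=o(1)$. Hence $\Pr[\cQ\mid E']\ge1/2$.
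\end{proof}

\begin{claim}\label{cl:label}
There are a stage $(X',Y',E)$ at $c_{10}$ and a cut $\hat c$ such that $Y'$ has deficiency $10\ell$, $\me(X'_{\le\hat c})\ge\tau/2$, and the following holds on $E\cap\cQ$. The first visited time $w'\ge\mu$ exists, lies in $[\hat c,c_{10}]$, and has $s^*$ as one of its labels.
\end{claim}
\begin{proof}
Throughout, $w$ denotes the visited time that precedes $w'$.

\emph{The late case.} Fix a prefix of length $c_1$. At the cost of deficiency $2\ell$ in $Y$, fix the challenge of the last visited time before $c_1$. Apply Claim~\ref{cl:answer} with $c=c'=c_1$, $c''=c_2$ and the trivial event. Now some time in $[c_1,c_2]$ is always visited. Since $c^*\ge c_3$, we can apply Claim~\ref{cl:flag}. Then apply Claim~\ref{cl:force} with the cuts $(c^*,c_9,c_{10})$.

On the resulting event $E$ we have $F_{c^*}=s^*$ and $c_1\le w<c^*\le w'\le c_{10}$. Thus $c^*$ is the pivot of $(w,c^*]$. It is therefore a rounding up of $w+1$, and every larger rounding up of $w+1$ is a rounding up of $c^*=\mu$. So $c^*\in A_1$, and all larger elements of $A_1$ lie in $\mathcal C$. On $\cQ$ these have flag $\bot$, and hence $s_1=s^*$.

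\emph{The early case.} Apply Claim~\ref{cl:flag} to $X$ and $Y$. Then apply Claim~\ref{cl:force} twice, first with the cuts $(c^*,c_4,c_5)$ and then with $(c_6,c_7,c_8)$.

On the resulting event $E$ we have $F_{c^*}=s^*$ and $c^*\le w<\mu\le w'\le c_8$. Let $\pi$ be the pivot of $(w,w']$. Since $c^*$ is the pivot of $[c_1,c_8]$, it is a rounding down of $\pi$. So $c^*\in A_2$.

Let $2^i$ be the largest power of $2$ that divides $\pi$. The interval $(w,w']$ contains $\mu$ and no multiple of $2^i$ other than $\pi$. Hence $\pi$ is a rounding of $\mu$. Also, $\pi$ and $\mu$ have the same roundings down for all higher powers of $2$. So every element of $A_2$ is a rounding of $\mu$, and those above $c^*$ lie in $\mathcal C$. On $\cQ$ we get $s_2=s^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lock}]
Take $(X',Y',E)$ and $\hat c$ from Claim~\ref{cl:label}. Let $\mathcal B$ be the event that, for some $w'\ge\hat c$, the string $\Ext(x_{\le w'},y[s^*])$ equals one of the two halves of a response at some time. On $Y'$ the string $y[s^*]$ has gap at most $11\ell$. Apply Lemma~\ref{lem:cr} with $\gamma=11\ell$ and $A=B=2\ell$. If $C_2$ is large enough, a union bound gives $\Pr[\mathcal B]\le\poly(n)2^{-\ell}\le2^{-3\ell/4}$. On $(E\cap\cQ)\setminus\mathcal B$, no time answers the challenge of the time $w'$ of Claim~\ref{cl:label}. So $w'$ is the last visited time.

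The event $E\cap\cQ$ is determined by $(x_{\le c_{10}},y)$ and has probability $p\ge2^{-3k_0}$. Split it into rectangles according to $x_{\le c_{10}}$ and the two labels of $w'$. The rectangles whose $Y$-side has density at least $4^{-b_0}p/2$ have total probability at least $p/2$. On one of them, $\mathcal B$ has probability at most $2^{-3\ell/4}\cdot2/p\le2^{-\ell/2}$.

This rectangle satisfies (1). Its $X$-side consists of all extensions of one length $c_{10}$ prefix of the regular set, so it has deficiency $20\tau+O(\log n)$ in the original set. Its $Y$-side has deficiency at most $11\ell$. The gaps of $x[s^*]$ and $y[s^*]$ exceed these deficiencies by at most $2$, which gives (2).
\end{proof}

\subsection{Analysis of Step 3}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $C$ so that $\Delta$ is at least a large constant multiple of $C_4\ell$. Let $X,Y$ be independent $(n,k)$-sources. In each, discard the strings of probability below $2^{-n-1}$, and keep the most likely dyadic range of probabilities. This costs deficiency $O(\log n)$. Now, after conditioning on any subset, each source is pointwise within a factor $2$ of uniform.

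Apply Proposition~\ref{prop:lock} to the two supports, and condition on the subsets it gives. We obtain subsources $X',Y'$ of min-entropy at least $k-(C_3+1)\ell\ge k-\Delta$. Except with probability $4\cdot2^{-\ell/2}$, the output equals
\[
\Ext(X',Y'[s_1])\oplus\Ext(Y',X'[s_2])
\]
for fixed seeds $s_1,s_2$, one of which is $s^*$. Both $X'[s^*]$ and $Y'[s^*]$ have gap at most $C_3\ell+1$.

Suppose that $s_1=s^*$; the other case is symmetric. Condition on $X'[s_2]$. Except with probability $2^{-\ell}$, the source $X'$ retains min-entropy $k-(C_3+C_4+2)\ell$. This suffices for $\Ext$, because $1.01m\le k-\Delta$. The second term is now a function of $Y'$. Except with probability $2^{-\ell}$ over $y\sim Y'$, the string $y[s_1]$ is a good seed for the conditioned source. For such $y$, the displayed string is $2^{-\ell}$-close to uniform. The total error is at most $4\cdot2^{-\ell/2}+3\cdot2^{-\ell}\le\eps$.
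\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

\paragraph{Logarithmic entropy.} The natural goal is Theorem~\ref{thm:main} with $\Delta=O(\log(n/\eps))$, which we did not prove. The main obstacle is Lemma~\ref{lem:sig}. We must choose among at least $\log n$ scales, and our signals do this using a growing amount of independence. We do not know a zero-error disperser for entropy $O(\log n)$ with even $\log\log n$ output bits.

\paragraph{Extractors.} Our subsources have deficiency $\widetilde O(\log n)+O(\log(1/\eps))$. Removing the need for them would give low-error two-source extractors for quasi-logarithmic entropy. The step that stands in the way is the response, which succeeds only on a small fraction of the inputs.

\paragraph{Two colors.} Theorem~\ref{thm:rainbow} has the optimal linear dependence on the number of colors, but it gives nothing new for two colors. Erd\H{o}s' problem of constructing $O(\log N)$-Ramsey graphs remains open.

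\end{document}
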